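\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm,esint}

\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Density in Sobolev spaces and crossing curves]
{Density in Sobolev spaces and curves that cross the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subsetneq\R^n$ be a Gromov hyperbolic domain, bounded or not, and let $1\le p<\infty$. We show that $C_c^\infty(\R^n)$ is dense in $W^{1,p}(\Omega)$ if and only if the curves that cross $\partial\Omega$ have zero $p$-modulus. This criterion, and the density of $W^{1,\infty}(\Omega)$, are proved under an assumption weaker than hyperbolicity. Both also hold on every bounded countably connected planar domain when $p\le2$, and this range is optimal. These results do not extend to higher order: for each $n\ge2$ we construct a Gromov hyperbolic Jordan domain on which bounded functions are not dense in $W^{k,p}$ for any $k\ge2$ and $1\le p<\infty$. In particular, Lewis's theorem on planar Jordan domains fails for every $k\ge2$.
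\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subsetneq\R^n$, $n\ge2$, be a domain and write $d(z)=\dist(z,\partial\Omega)$. For an integer $k\ge1$ and $1\le p\le\infty$, the Sobolev space $W^{k,p}(\Omega)$ consists of the functions whose weak derivatives of order at most $k$ lie in $L^p(\Omega)$. Its norm is
\[
\|u\|_{W^{k,p}(\Omega)}=\sum_{j=0}^k\|\nabla^ju\|_{L^p(\Omega)}.
\]
A class of functions is called dense in $W^{k,p}(\Omega)$ if those of its members whose restrictions belong to $W^{k,p}(\Omega)$ give a dense subset.

For $p<\infty$ one can always approximate by functions smooth inside $\Omega$, but not always by functions that behave well up to the boundary. O'Farrell \cite{OF} found a domain on which $W^{k,\infty}$ is dense in no $W^{k,p}$ with $p<\infty$. In the positive direction, Lewis \cite{Le} proved that $C^\infty(\R^2)$ is dense in $W^{1,p}$, $1<p<\infty$, on planar Jordan domains. Other sufficient conditions were given in \cite{SSS}. Bishop \cite{Bi} showed that this density may fail on a simply connected domain even when there are no two-sided boundary points. Giacomini and Trebeschi \cite{GT} proved that $W^{1,2}$ is dense in $W^{1,p}$, $1\le p<2$, on a class of bounded planar domains that includes the countably connected ones.

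Koskela and Zhang \cite{KZ} obtained the density of $W^{1,\infty}$ in $W^{1,p}$, $1\le p<\infty$, on bounded simply connected planar domains. Koskela, Rajala and Zhang \cite[Theorem 1.3]{KRZ} extended it to bounded Gromov hyperbolic domains in $\R^n$. They also showed that $C^\infty(\R^n)$ is dense if such a domain is Jordan or quasiconvex. A version of their first assertion for metric measure spaces is due to Koivu \cite{Ko}.

For $k\ge2$, the density of $W^{k,\infty}$ with respect to the homogeneous seminorm $\|\nabla^ku\|_{L^p}$ was proved by Nandi, Rajala and Schultz \cite{NRS} on bounded simply connected planar domains, and by Nandi \cite{Na} on bounded Gromov hyperbolic domains. For the full norm these papers assume in addition a Poincar\'e inequality. Two questions are recorded as open in \cite{NRS}: whether that assumption can be dropped, and whether Lewis's theorem holds for $k\ge2$. Our first result answers both in the negative.

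\begin{thm}\label{example}
For every $n\ge2$ there is a Jordan domain $\Omega\subset\R^n$, quasiconformally equivalent to a ball and hence Gromov hyperbolic, with the following property. For all $k\ge2$ and $1\le p<q\le\infty$, the space $W^{k,p}(\Omega)\cap L^q(\Omega)$ is not dense in $W^{k,p}(\Omega)$. In particular, none of $C^\infty(\R^n)$, $W^{k,\infty}(\Omega)$ and $W^{k,q}(\Omega)$ is dense.
\end{thm}

Here a Jordan domain is a bounded domain whose boundary is a topological sphere. Maz'ya and Netrusov \cite{MN} showed earlier that bounded functions need not be dense in homogeneous Sobolev spaces of higher order. By \cite{Na}, that phenomenon cannot occur on a bounded Gromov hyperbolic domain.

Thus the theorem of \cite{KRZ} is specific to first derivatives. For these we weaken its hypotheses and replace its sufficient conditions for smooth approximation by a necessary and sufficient one.

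The quasihyperbolic distance is $\dist_{qh}(x,y)=\inf\int_\gamma d(z)^{-1}\,ds$, with the infimum over rectifiable curves from $x$ to $y$ in $\Omega$. It is a geodesic metric. The domain is \emph{Gromov hyperbolic} if, for some $\delta$, each side of each geodesic triangle lies within quasihyperbolic distance $\delta$ of the union of the other two sides. Examples are finitely connected planar domains and quasiconformal images of a ball; see \cite{BHK}.

\begin{defn}\label{curves}
Let $\Gamma(\Omega)$ be the family of rectifiable curves in $\overline\Omega$ with both endpoints in $\Omega$.
\begin{enumerate}[\rm 1)]
\item A curve in $\Gamma(\Omega)$ is \emph{non-crossing} if it is a uniform limit of curves in $\Omega$, and \emph{crossing} otherwise.
\item A curve $\gamma\in\Gamma(\Omega)$ is \emph{shadowed} if there is $\lambda=\lambda(\gamma)\ge1$ such that the endpoints of each subcurve $\gamma'\in\Gamma(\Omega)$ of $\gamma$ can be joined by a curve $\sigma\subset\Omega$ with
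\begin{equation}\label{shadow}
\dist(z,\gamma')\le\lambda\min\{d(z),\ell(\gamma')\}\qquad\text{for all }z\in\sigma.
\end{equation}
\item A subfamily of $\Gamma(\Omega)$ is \emph{$p$-exceptional} if there is a Borel function $\rho\colon\overline\Omega\to[0,\infty]$ with $\int_\Omega\rho^p\,dx<\infty$ and $\int_\gamma\rho\,ds=\infty$ for every $\gamma$ in the subfamily. A property that fails only on such a subfamily holds for \emph{$p$-almost every} curve.
\end{enumerate}
\end{defn}

Condition 3) says that the $p$-modulus with respect to the measure $\chi_\Omega\,dx$ vanishes. In a slit disk, a curve that touches the slit and returns to the same side is non-crossing, and one that passes through it is crossing.

\begin{thm}\label{mainthm}
Let $1\le p<\infty$ and let $\Omega\subsetneq\R^n$ be a domain. Assume one of the following.
\begin{enumerate}[\rm (a)]
\item $\Omega$ is Gromov hyperbolic or, more generally, $p$-almost every non-crossing curve is shadowed.
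\item $n=2$, $p\le2$, $\Omega$ is bounded, and $\R^2\setminus\Omega$ has at most countably many components.
\end{enumerate}
Then $W^{1,\infty}(\Omega)$ is dense in $W^{1,p}(\Omega)$. Moreover, $C_c^\infty(\R^n)$ is dense in $W^{1,p}(\Omega)$ if and only if the family of crossing curves is $p$-exceptional.
\end{thm}

The ``only if'' part is true in every domain. Assumption (a) allows unbounded domains, and also bounded ones that violate the ball separation condition required in \cite{KRZ,Na,Ko}; see Remark~\ref{cantor}. In (b), both conclusions can fail for every $p>2$; see Remark~\ref{bridges}. We do not characterize the domains on which $W^{1,\infty}$ is dense.

Call $\Omega$ \emph{locally connected} at $z\in\partial\Omega$ if $z$ has arbitrarily small open neighborhoods whose intersections with $\Omega$ are connected.

\begin{cor}\label{loccon}
Under the assumptions of Theorem~\ref{mainthm}, suppose that $\Omega$ is locally connected at every boundary point outside a set of zero Sobolev $p$-capacity. Then $C_c^\infty(\R^n)$ is dense in $W^{1,p}(\Omega)$.
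\end{cor}

Quasiconvex domains are locally connected at every boundary point, and so are Jordan domains \cite[Chapter II]{Wi}. Hence Theorem~\ref{mainthm} and Corollary~\ref{loccon} contain \cite[Theorem 1.3]{KRZ}.

Our proof does not decompose the domain into a core and a boundary layer. We show instead that $|\nabla u|$ controls $u$ along curves that touch the boundary, and then approximate $u$ by infima of path integrals. The second step adapts a known device from analysis on metric spaces; see \cite{Ch,AGS,EB}. Case (b) is reduced to case (a) by a refinement of the duality argument of \cite{GT}.

Section 2 contains the estimates along curves and the approximation lemma. Theorem~\ref{mainthm} and its corollary are proved in Section 3. Section 4, which can be read independently, is devoted to Theorem~\ref{example}.

We write $a\ls b$ if $a\le Cb$ for a constant $C$ independent of the varying quantities, and $a\sim b$ if $a\ls b\ls a$. The length of a curve and the side length of a cube are denoted by $\ell(\cdot)$. The cube $\lambda Q$ has the same center as $Q$ and side length $\lambda\ell(Q)$. The mean value of $f$ over $E$ is $f_E=\fint_Ef$.

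\section{Shadowed curves and approximation}

Throughout this section $1\le p<\infty$. A countable union of $p$-exceptional families is $p$-exceptional. The choice $\rho=\infty\cdot\chi_{\partial\Omega}$ shows that $p$-almost every curve spends zero length in $\partial\Omega$. When integrating $|\nabla u|$ along a curve we set it equal to zero on $\partial\Omega$.

\subsection{Estimates along shadowed curves}

Let $\mathcal W$ be a Whitney decomposition of $\Omega$ into closed cubes \cite[Chapter VI]{St}. Thus
\[
\ell(Q)\le d(z)\le5\sqrt n\,\ell(Q)\qquad\text{for }z\in Q\in\mathcal W,
\]
and touching cubes have comparable sizes. The cubes $Q^*=\frac98Q$ lie in $\Omega$ and have bounded overlap, and $Q^*$ meets only those cubes of $\mathcal W$ that touch $Q$. There is a partition of unity $\phi_Q\in C_c^\infty(Q^*)$ with $|\nabla\phi_Q|\ls\ell(Q)^{-1}$.

We call $u\in W^{1,p}(\Omega)$ \emph{tame} if it is bounded and smooth, and the numbers $a_Q=\sup_Q|\nabla u|$ satisfy $\sum_{Q\in\mathcal W}a_Q^p|Q|<\infty$.

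\begin{lem}\label{tame}
Tame functions are dense in $W^{1,p}(\Omega)$.
\end{lem}

\begin{proof}
It suffices to approximate a bounded smooth $u\in W^{1,p}(\Omega)$. For a finite family $\mathcal F\subset\mathcal W$ put
\[
v=\sum_{Q\in\mathcal F}\phi_Qu+\sum_{Q\notin\mathcal F}\phi_Qu_{Q^*}.
\]
This function is bounded and smooth. The Poincar\'e inequality on $Q^*$ and the bounded overlap give
\[
\|u-v\|_{W^{1,p}(\Omega)}^p\ls\sum_{Q\notin\mathcal F}\|u\|^p_{W^{1,p}(Q^*)},
\]
which tends to zero as $\mathcal F$ exhausts $\mathcal W$. All but finitely many cubes $Q$ touch no cube of $\mathcal F$. For these, summing over the cubes $P\in\mathcal W$ that touch $Q$, we have
\[
|Q|\sup_Q|\nabla v|^p\ls\ell(Q)^{n-p}\sum_P|u_{P^*}-u_{Q^*}|^p\ls\sum_P\int_{P^*}|\nabla u|^p\,dx,
\]
because $|P^*\cap Q^*|\gs|Q|$. Hence $v$ is tame.
\end{proof}

\begin{lem}\label{upper}
Let $u\in W^{1,p}(\Omega)$ be tame. Then $p$-almost every shadowed curve $\gamma$, with endpoints $x$ and $y$, satisfies
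\begin{equation}\label{ug}
|u(x)-u(y)|\le\int_\gamma|\nabla u|\,ds.
\end{equation}
\end{lem}

\begin{proof}
For an integer $\lambda\ge1$ let $\Lambda=10\sqrt n\,\lambda+3$ and
\[
g_\lambda=\sum_{Q\in\mathcal W}a_Q\chi_{\Lambda Q}.
\]
Then $g_\lambda\in L^p(\R^n)$, by the following argument of Bojarski \cite{Bo}. If $\varphi\ge0$ and $M$ is the uncentered maximal operator over cubes, then
\[
\int g_\lambda\varphi\,dx\le\Lambda^n\sum_Qa_Q\int_QM\varphi\,dx
\ls\Big(\sum_Qa_Q^p|Q|\Big)^{1/p}\|\varphi\|_{L^{p'}(\R^n)},
\]
since the conjugate exponent satisfies $1<p'\le\infty$. We may therefore assume that every $g_\lambda$ is integrable on $\gamma$ and that $\gamma$ spends zero length in $\partial\Omega$.

Let $\gamma$ be shadowed with an integer constant $\lambda$. We claim that every subcurve $\gamma'$ with endpoints $x',y'\in\Omega$ satisfies
\begin{equation}\label{rough}
|u(x')-u(y')|\le\sqrt n\,(\lambda+1)\int_{\gamma'}g_\lambda\,ds.
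\end{equation}
This is clear if $\gamma'\subset\Omega$, since $|\nabla u|\le g_\lambda$. Otherwise $\gamma'$ meets $\partial\Omega$. Take $\sigma$ as in \eqref{shadow} and let $z\in\sigma\cap Q$, where $Q\in\mathcal W$. Then
\[
\ell(Q)\le d(z)\le(\lambda+1)\ell(\gamma')
\quad\text{and}\quad
\dist(z,\gamma')\le5\sqrt n\,\lambda\,\ell(Q).
\]
So $\Lambda Q$ contains a ball of radius $\ell(Q)$ centered on $\gamma'$. The length that $\gamma'$ spends in $\Lambda Q$ is thus at least $\min\{\ell(Q),\ell(\gamma')\}\ge\ell(Q)/(\lambda+1)$. The interval $u(\sigma)$ is covered by the intervals $u(Q)$ with $Q\cap\sigma\ne\emptyset$, and hence
\[
|u(x')-u(y')|\le\sqrt n\sum_{Q\cap\sigma\ne\emptyset}a_Q\ell(Q)\le\sqrt n\,(\lambda+1)\int_{\gamma'}g_\lambda\,ds.
\]

Now parametrize $\gamma$ by arc length on $[0,L]$. The set $\gamma^{-1}(\Omega)$ is relatively open and has full measure. By \eqref{rough}, $u\circ\gamma$ extends from this set to an absolutely continuous function on $[0,L]$. Its derivative is bounded in absolute value by $|\nabla u|\circ\gamma$ almost everywhere, and \eqref{ug} follows.
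\end{proof}

\subsection{Curves in a Gromov hyperbolic domain}

We use the following result of Bonk, Heinonen and Koskela; see \cite{BHK,BB} and \cite[Lemma 2.1]{KRZ}.

\begin{lem}[Ball separation]\label{separation}
If $\Omega$ is Gromov hyperbolic, then there is $C_1\ge1$ with the following property. Whenever $z$ lies on a quasihyperbolic geodesic from $x$ to $y$, every curve $\gamma$ from $x$ to $y$ in $\Omega$ passes within inner distance $C_1d(z)$ of $z$. In particular, $\dist(z,\gamma)\le C_1d(z)$.
\end{lem}

The next lemma is a weak form of the Gehring--Hayman inequality for diameters, which is known \cite{Na,ZRG}. We include a direct proof.

\begin{lem}\label{height}
Let $\Omega$ be Gromov hyperbolic. Suppose that a curve $\gamma\subset\Omega$ joins $x$ to $y$, that $\diam\gamma\le r$ and that $d(x)\le r$. Then $d\le Cr$ on every quasihyperbolic geodesic from $x$ to $y$, where $C=C(n,\delta,C_1)$.
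\end{lem}

\begin{proof}
Let $h(a,b)$ be the supremum of $d$ over all geodesics from $a$ to $b$. Since $\log d$ is $1$-Lipschitz for $\dist_{qh}$ and geodesic triangles are thin,
\begin{equation}\label{ultra}
h(a,b)\le e^{\dist_{qh}(a,b)}d(a),\qquad h(a,c)\le e^\delta\max\{h(a,b),h(b,c)\}.
\end{equation}
For the same reasons, $h(a,b)$ is at most $e^\delta$ times the maximum of $d$ on any one geodesic from $a$ to $b$.

Let $B=\overline B(x,2r)$, so that $d\le3r$ on $B\cap\Omega$. Choose a maximal $r/(2C_1)$-separated subset $\{z_1,\dots,z_N\}$ of
\[
Y=\{z\in B\cap\Omega: d(z)\ge r/C_1\}.
\]
Then $N\le C(n,C_1)$, and each point of $Y$ is within quasihyperbolic distance $1$ of some $z_i$. Put $z_0=x$.

Every $a\in\gamma$ satisfies $h(a,z_i)\ls r$ for some $i\in\{0,\dots,N\}$. Indeed, follow a geodesic from $a$ to $x$. If it stays in $B$, take $i=0$. Otherwise let $z$ be its first point on $\partial B$. Then $h(a,z)\ls r$. Also $\dist(z,\gamma)\ge r$, so $z\in Y$ by Lemma~\ref{separation}, and \eqref{ultra} gives the claim.

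Choose points $x=a_0,a_1,\dots,a_m=y$ on $\gamma$ with $\dist_{qh}(a_l,a_{l+1})\le1$, and indices $i(l)$ with $h(a_l,z_{i(l)})\ls r$. By \eqref{ultra}, $h(z_{i(l)},z_{i(l+1)})\ls r$ for each $l$. Deleting the portions between repeated indices leaves a chain from $z_{i(0)}$ to $z_{i(m)}$ with at most $N$ such links. At most $N+2$ further applications of \eqref{ultra} give $h(x,y)\ls r$.
\end{proof}

\begin{lem}\label{GHshadow}
In a Gromov hyperbolic domain every non-crossing curve is shadowed.
\end{lem}

\begin{proof}
Let $\gamma'$ be a subcurve of a non-crossing curve, with endpoints $x,y\in\Omega$. If $\gamma'\subset\Omega$, take $\sigma=\gamma'$. Otherwise $d(x)\le\ell(\gamma')$, and we let $\sigma$ be a quasihyperbolic geodesic from $x$ to $y$.

Approximate $\gamma'$ uniformly by polygonal curves in $\Omega$ from $x$ to $y$. In the limit, Lemma~\ref{separation} gives $\dist(z,\gamma')\le C_1d(z)$ for $z\in\sigma$. Lemma~\ref{height} with $r=2\ell(\gamma')$ gives $d(z)\ls\ell(\gamma')$ for $z\in\sigma$. Together these estimates yield \eqref{shadow}.
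\end{proof}

\begin{rem}\label{cantor}
Shadowing needs good behavior only along a sequence of scales. Fix $\lambda$, and suppose that for all $x,y\in\Omega$ there are arbitrarily small $t>0$ for which the $\lambda t$-neighborhood of any curve from $x$ to $y$ in $\Omega$ contains a curve from $x$ to $y$ in $\{d\ge t\}$. Applying this to an approximation of $\gamma'$, with $t\le\ell(\gamma')$, shows that all non-crossing curves are shadowed.

An example is $(-1,2)^2\setminus(\mathcal C\times[0,1])$, where $\mathcal C$ is the ternary Cantor set. For $t=3^{-m-1}$ one pushes a curve away from the outer boundary and reroutes it along the boundaries of the $t$-neighborhoods of the $2^m$ rectangles of generation $m$. The long narrow corridors of this domain violate the conclusion of Lemma~\ref{separation}, so it is not Gromov hyperbolic.
\end{rem}

\subsection{The construction of the approximating functions}

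\begin{lem}\label{approx}
Let $u\in W^{1,p}(\Omega)$ be bounded and smooth, and suppose that \eqref{ug} holds for $p$-almost every non-crossing curve. Then $u$ is a limit in $W^{1,p}(\Omega)$ of functions in $W^{1,\infty}(\Omega)$. If in addition the crossing curves are $p$-exceptional, then $u$ is a limit of functions in $C_c^\infty(\R^n)$.
\end{lem}

\begin{proof}
Put $U=\Omega$ for the first assertion and $U=\R^n$ for the second. Let $\rho$ be as in Definition~\ref{curves} for the family of non-crossing curves on which \eqref{ug} fails. When $U=\R^n$, add all crossing curves to this family. The Vitali--Carath\'eodory theorem for the measure $\chi_\Omega\,dx$ provides a lower semicontinuous $G\colon\R^n\to[1,\infty]$ with
\[
G-1\in L^p(\Omega),\qquad G\ge|\nabla u|+\rho\ \text{ in }\Omega,\qquad G=\infty\ \text{ in }\R^n\setminus\Omega.
\]
If a rectifiable curve $\gamma$ with endpoints $x,y\in\Omega$ is a uniform limit of curves in $U$, then
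\begin{equation}\label{G}
|u(x)-u(y)|\le\int_\gamma G\,ds.
\end{equation}
Indeed, if the integral is finite, then $\gamma$ lies in $\overline\Omega$ and does not belong to the exceptional family. So $\gamma$ is non-crossing and satisfies \eqref{ug}.

Choose bounded continuous functions $G_m\ge1$ increasing to $G$. For $x,y\in U$ let $d_m(x,y)$ be the infimum of $\int_\gamma G_m\,ds$ over rectifiable curves from $x$ to $y$ in $U$. Fix a nonempty compact set $E\subset\Omega$ and $\epsilon>0$. We claim that for some $m$,
\begin{equation}\label{dm}
|u(x)-u(y)|\le d_m(x,y)+\epsilon\qquad\text{for all }x,y\in E.
\end{equation}
If not, there are curves $\gamma_m\subset U$ with endpoints $x_m,y_m\in E$ and
\[
\ell(\gamma_m)\le\int_{\gamma_m}G_m\,ds<|u(x_m)-u(y_m)|-\epsilon.
\]
Parametrize them with constant speed on $[0,1]$. By the Arzel\`a--Ascoli theorem, a subsequence converges uniformly to a rectifiable curve $\gamma$ with endpoints $x,y\in E$. The path integral of each $G_l$ is lower semicontinuous under uniform convergence, so
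\[
\int_\gamma G_l\,ds\le\liminf_m\int_{\gamma_m}G_m\,ds\le|u(x)-u(y)|-\epsilon.
\]
Letting $l\to\infty$ contradicts \eqref{G}.

With $m$ as in \eqref{dm} and $M=\|u\|_{L^\infty(\Omega)}$, define
\[
v(x)=\min\Big\{M,\ \inf_{y\in E}\big(u(y)+d_m(x,y)\big)\Big\},\qquad x\in U.
\]
Then $|v|\le M$, and $u-\epsilon\le v\le u$ on $E$. Moreover $v$ is locally Lipschitz with $|\nabla v|\le G_m$ almost everywhere, so $v\in W^{1,\infty}(U)$. Exhausting $\Omega$ and letting $\epsilon\to0$, we obtain $v_j\in W^{1,\infty}(U)$ that converge to $u$ locally uniformly in $\Omega$ and satisfy $|v_j|\le M$ and $|\nabla v_j|\le G$.

Let $\varphi\in C_c^\infty(\R^n)$. Then $\varphi v_j\to\varphi u$ in $L^p(\Omega)$. The gradients converge as distributions and are dominated by the fixed function $|\varphi|G+M|\nabla\varphi|\in L^p(\Omega)$. Hence they converge weakly in $L^p(\Omega)$, also when $p=1$. By Mazur's lemma, convex combinations of the functions $\varphi v_j$ converge to $\varphi u$ in $W^{1,p}(\Omega)$. When $U=\R^n$ these are compactly supported Lipschitz functions, and we mollify them. Finally, $\varphi u\to u$ in $W^{1,p}(\Omega)$ along a standard sequence of cut-off functions.
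\end{proof}

\section{Proof of Theorem~\ref{mainthm}}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
\textbf{Step 1: Density under assumption (a).}
By Lemma~\ref{GHshadow}, in both cases of (a), $p$-almost every non-crossing curve is shadowed. By Lemma~\ref{upper}, every tame function then satisfies the hypothesis of Lemma~\ref{approx}. Both density statements now follow from Lemma~\ref{tame}.

\medskip\noindent\textbf{Step 2: Density under assumption (b).}
For the first statement let $V=W^{1,\infty}(\Omega)$. For the second, assume that the crossing curves are $p$-exceptional and let $V$ consist of the restrictions of Lipschitz functions on $\R^2$. It suffices to show that $V$ is dense.

Let $K_0,K_1,\dots$ be the components of $K=\R^2\setminus\Omega$, with $K_0$ the unbounded one, and put $D_i=\R^2\setminus(K_0\cup K_i)$. Each $D_i$ is a bounded, simply or doubly connected domain containing $\Omega$. In particular, it is Gromov hyperbolic.

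A non-crossing curve of $\Omega$ is non-crossing for $D_i$, and hence shadowed in $D_i$. Let $w\in W^{1,2}(D_i)$ be tame, and apply Lemma~\ref{upper} in $D_i$ with exponent $2$. Since $L^2(\Omega)\subset L^p(\Omega)$, we see that $w|_\Omega$ satisfies \eqref{ug} on $p$-almost every non-crossing curve of $\Omega$. By Lemmas~\ref{approx} and~\ref{tame},
\begin{equation}\label{Di}
W^{1,2}(D_i)|_\Omega\ \text{ is contained in the closure of $V$ in $W^{1,p}(\Omega)$.}
\end{equation}

Fix a bounded $u\in W^{1,p}(\Omega)$. Let $F\in L^{p'}(\Omega;\R^2)\subset L^2(\Omega;\R^2)$ satisfy $\int_\Omega F\cdot\nabla v\,dx=0$ for all $v\in V$, and extend $F$ by zero. We shall prove that
\begin{equation}\label{orth}
\int_\Omega F\cdot\nabla u\,dx=0.
\end{equation}

We use \cite[Lemma 3.4]{GT}, which states the following. If $D\subset\R^2$ is open and bounded and $F\in L^2(D;\R^2)$ is orthogonal to $\nabla W^{1,2}(D)$, then the rotation $F^\perp$ of $F$ by a right angle, extended by zero, equals $\nabla\psi$ for some $\psi\in W^{1,2}(\R^2)$. Moreover, the quasicontinuous representative of $\psi$ is constant on each component of $\R^2\setminus D$ outside a set of zero $2$-capacity.

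By \eqref{Di} this applies to every $D_i$. The function $\psi$ is determined by its gradient and so does not depend on $i$. Hence there is a countable set $A\subset\R$ such that $\psi\in A$ on $K$ outside a set of zero $2$-capacity. We can therefore choose open sets $O_j$, with capacities tending to zero, such that $\psi$ is continuous on $\R^2\setminus O_j$ and $\psi(K\setminus O_j)\subset A$. Choose also functions $0\le\zeta_j\le1$ with $\zeta_j=1$ on $O_j$ and $\zeta_j\to0$ in $W^{1,2}(\R^2)$.

Let $J\subset\R\setminus A$ be compact and put $F_J=\chi_J(\psi)F\in L^{p'}(\R^2;\R^2)$. By the chain rule, $F_J^\perp$ is the gradient of $\int_0^\psi\chi_J(t)\,dt$, so $F_J$ is divergence free. The set $Z_j=\psi^{-1}(J)\setminus O_j$ is closed and misses $K$, so it is a compact subset of $\Omega$. Take $\varphi\in C_c^\infty(\Omega)$ equal to $1$ near $Z_j$. The gradients of $(1-\zeta_j)u$ and $\varphi(1-\zeta_j)u$ agree almost everywhere on $Z_j\cup(O_j\cap\Omega)$, and $F_J$ vanishes outside this set. Consequently,
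\[
\int_\Omega F_J\cdot\nabla\big((1-\zeta_j)u\big)\,dx=\int_{\R^2}F_J\cdot\nabla\big(\varphi(1-\zeta_j)u\big)\,dx=0.
\]
Since $u$ is bounded and $p\le2$, we have $(1-\zeta_j)u\to u$ in $W^{1,p}(\Omega)$. Thus $\int_\Omega F_J\cdot\nabla u\,dx=0$. Now let $J$ increase to a set of full measure in $\R$. As $\nabla\psi=0$ almost everywhere on the preimage of a null set, dominated convergence gives \eqref{orth}.

By the Hahn--Banach theorem there are $v_j\in V$ with $\nabla v_j\to\nabla u$ in $L^p(\Omega)$. After adding constants and passing to a subsequence, $v_j\to u$ almost everywhere, by the local Poincar\'e inequality. The truncations of $v_j$ at the levels $\pm(\|u\|_{L^\infty}+1)$ belong to $V$ and converge to $u$ in $W^{1,p}(\Omega)$. Since bounded functions are dense, so is $V$.

\medskip\noindent\textbf{Step 3: Necessity.}
Let $\Omega$ be any domain such that $C_c^\infty(\R^n)$ is dense in $W^{1,p}(\Omega)$. Let $B$ be a ball with rational center and radius, let $2B$ be its concentric double, and let $U$ be a component of $\Omega\cap2B$. Take $\varphi\in C_c^\infty(2B)$ with $\varphi=1$ on $B$. Then $u=\varphi\chi_U$ is smooth in $\Omega$ and belongs to $W^{1,p}(\Omega)$. Choose $u_j\in C_c^\infty(\R^n)$ with $\|u_j-u\|_{W^{1,p}(\Omega)}\le2^{-j}$, and set
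\[
\rho=\sum_j\big(|u_j-u|+|\nabla u_j-\nabla u|\big)\ \text{ in }\Omega,\qquad\rho=\infty\ \text{ on }\partial\Omega.
\]
There are only countably many pairs $(B,U)$. So on $p$-almost every curve all these functions $\rho$ are integrable.

Let $\gamma\colon[0,L]\to\overline\Omega$ be such a curve, parametrized by arc length. Then $\gamma^{-1}(\Omega)$ has full measure, and $(u_j\circ\gamma)$ is a Cauchy sequence in $W^{1,1}(0,L)$. Its limit is continuous and agrees with $u\circ\gamma$ on $\gamma^{-1}(\Omega)$. On an interval $I$ with $\gamma(I)\subset B$, this limit takes only the values $0$ and $1$, and so is constant. As $U$ was arbitrary, $\gamma(I)\cap\Omega$ lies in a single component of $\Omega\cap2B$.

Given $\epsilon>0$, cut $\gamma$ at points of $\Omega$ into pieces of length less than $\epsilon$. Each piece lies in a rational ball $B$ of radius at most $2\epsilon$. Replace it by a curve in $\Omega\cap2B$ with the same endpoints. The result is a curve in $\Omega$ within uniform distance $8\epsilon$ of $\gamma$. Hence $\gamma$ is non-crossing.
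\end{proof}

\begin{proof}[Proof of Corollary~\ref{loccon}]
The nonconstant curves that meet a set of zero $p$-capacity have zero $p$-modulus \cite[Section 7.2]{HKST}. Thus $p$-almost every $\gamma\in\Gamma(\Omega)$ spends zero length in $\partial\Omega$ and meets $\partial\Omega$ only at points of local connectedness. Cover such a curve by open sets $O$ of diameter less than $\epsilon$ with $O\cap\Omega$ connected. Cut it at points of $\Omega$ into pieces, each contained in one of these sets, and replace the pieces as in Step 3. This shows that $\gamma$ is non-crossing, and Theorem~\ref{mainthm} applies.
\end{proof}

\begin{rem}\label{bridges}
The restriction $p\le2$ in (b) is sharp; for related examples see \cite{MN}. With $z=(x,y)$, let
\[
\Omega=\{|y|<|x|,\ |z|<1\}\cup\bigcup_{j\ge1}\{y>0,\ 2^{-j}<|z|<2^{-j}+2^{-j^2-1}\}.
\]
This countably connected domain consists of two sectors joined by thin arches. Let $p>2$. By Morrey's inequality, a function in $W^{1,p}(\Omega)$ has a limit at the origin in each sector, and these limits depend continuously on the function. They coincide for functions in $W^{1,\infty}(\Omega)$, because the arches are arbitrarily short.

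On the other hand, take a smooth function of the polar angle that equals $1$ on one sector and $0$ on the other. It belongs to $W^{1,p}(\Omega)$, since $\sum_j2^{-j^2}2^{j(p-1)}<\infty$. So $W^{1,\infty}(\Omega)$ is not dense, and neither is $C_c^\infty(\R^2)$. Yet $\Omega$ is locally connected at every boundary point, so its crossing curves are $p$-exceptional.
\end{rem}

\section{Proof of Theorem~\ref{example}}

The domain imitates a chain of levers. On a thin rod, a function of controlled $W^{k,p}$-norm is almost a polynomial of degree $k-1$. We attach $k-1$ comparatively large rooms to the rod through narrow necks. They act as fulcrums and force this polynomial to be almost zero at $k-1$ points. The value at the left end of the rod then determines the much larger value at the right end. A narrow joint passes this value to the next rod while letting the derivatives change. We shall see that the resulting growth is compatible with membership in $W^{k,p}$, and that it cannot be removed by a small perturbation.

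\subsection{The construction of the domain}

Fix an integer $k\ge2$ and rational numbers $0<\theta<1/k$ and $0<\omega<\eta<1/4$. Put
\[
L_m=2^{-m},\qquad h_m=\eta^m,\qquad w_m=\omega^m,\qquad r_m=\theta L_m/4.
\]
Choose $m_0\ge1$ so that $2w_m\le h_{m+1}$ and $4h_m\le r_m$ for all $m\ge m_0$. Starting from $a_{m_0}=0$, define
\[
b_m=a_m+L_m,\qquad a_{m+1}=b_m+3h_m,\qquad c_{m,i}=a_m+i\theta L_m\quad(1\le i\le k-1).
\]
Let $G\subset\R^2$ be the union, over $m\ge m_0$ and $1\le i\le k-1$, of the following disjoint sets:
\begin{align*}
\text{the rods}\quad&R_m=(a_m-h_m,b_m+h_m)\times(-h_m,h_m),\\
\text{the joints}\quad&J_m=[b_m+h_m,a_{m+1}-h_{m+1}]\times(-w_m,w_m),\\
\text{the necks}\quad&N_{m,i}=(c_{m,i}-w_m,c_{m,i}+w_m)\times[h_m,2h_m],\\
\text{the rooms}\quad&H_{m,i}=(c_{m,i}-r_m,c_{m,i}+r_m)\times(2h_m,2h_m+2r_m).
\end{align*}
The boundary of $G$ consists of the left side of the first rod and two locally polygonal arcs that meet only at $(\lim a_m,0)$. Thus $G$ is a Jordan domain.

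There are countably many choices of $(k,\theta,\eta,\omega)$. List the corresponding domains as $G_1,G_2,\dots$. Scale and translate $G_j$ so that its diameter is at most $2^{-j-3}$ and the left side of its first rod is centered at $(0,2^{-j})$. Let $D$ be the union of the square $(-1,0)\times(0,1)$, the domains $G_j$, and these open left sides. Then $\partial D$ arises from the boundary of the square by replacing disjoint segments with disjoint arcs whose diameters tend to zero. So $D$ is a Jordan domain. Write $d_D=\dist(\cdot,\partial D)$ and define
\[
\Omega=\{(\zeta,\xi)\in D\times\R^{n-2}:|\xi|<d_D(\zeta)\}.
\]
For $n=2$ this means $\Omega=D$.

\begin{lem}\label{qc}
There is a quasiconformal map of a ball onto $\Omega$ that extends to a homeomorphism of the closures.
\end{lem}

\begin{proof}
Let $\varphi$ map the unit disk conformally onto $D$, and put $\tau(\zeta)=d_D(\varphi(\zeta))/(1-|\zeta|)$. The map $\Phi(\zeta,\xi)=(\varphi(\zeta),\tau(\zeta)\xi)$ is a locally bi-Lipschitz homeomorphism of $U=\{|\zeta|+|\xi|<1\}$ onto $\Omega$. By the Koebe theorem $\tau\sim|\varphi'|$, and therefore $|\nabla\tau|\ls|\varphi'|/(1-|\zeta|)$ almost everywhere. Hence $|D\Phi|\ls|\varphi'|$ in $U$, while the Jacobian is $|\varphi'|^2\tau^{n-2}\sim|\varphi'|^n$. So $\Phi$ is quasiconformal.

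By Carath\'eodory's theorem and the bound $|\tau(\zeta)\xi|\le d_D(\varphi(\zeta))$, the map $\Phi$ extends to a homeomorphism of the closures. Finally, the bounded convex domain $U$ is bi-Lipschitz equivalent to a ball.
\end{proof}

\subsection{The choice of parameters}

Fix $k\ge2$ and $1\le p<q$. Since $\Omega$ is bounded, we may assume that $q<\infty$. Define
\[
T(t)=\prod_{i=1}^{k-1}\Big(1-\frac t{i\theta}\Big),\qquad\kappa=T(1),\qquad K=|\kappa|.
\]
As $K\to\infty$ when $\theta\to0$, we can choose a rational $\theta<1/k$ with
\begin{equation}\label{K}
K>2^{(k+1)n}\qquad\text{and}\qquad K^{q-p}>2^{kp}.
\end{equation}
Then choose positive rational numbers $\eta$ and $\omega$, in this order, so that $\alpha=(\eta^{n-1}/2)^{1/p}$ and $\beta=(\eta\omega^{n-1})^{1/p}$ satisfy
\begin{equation}\label{window}
2^{-k}<K\alpha<2^{1-k},\qquad\eta^k<K\beta<2\eta^k.
\end{equation}
These parameters are admissible. Indeed, $\eta^{n-1}=2\alpha^p\le2\alpha<1/K$, so $\eta<2^{-k-1}$. Next, $\beta<2^{k+1}\eta^k\alpha\le\eta\alpha$, so $\eta\omega^{n-1}<\eta^p\alpha^p<\eta^n$ and $\omega<\eta$.

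After applying a similarity to $\Omega$, we may assume that the corresponding domain $G$ sits in $D$ in its original coordinates $\zeta=(x,y)$. From now on constants may depend on all these parameters, but not on $m$. Put
\[
V_m=L_mh_m^{n-1}=\alpha^{mp},\qquad v_m=h_mw_m^{n-1}=\beta^{mp},\qquad\mu=\max\{2^n,\,2^{-k}/\alpha,\,\eta^k/\beta\}.
\]
By \eqref{K} and \eqref{window} we have $\mu<K$, and
\begin{equation}\label{mu}
L_m^{-n/p}\le\mu^m,\qquad h_mV_m^{-1/p}\le L_m^kV_m^{-1/p}\le\mu^m,\qquad h_m^kv_m^{-1/p}\le\mu^m.
\end{equation}

For a horizontal or vertical segment $I\subset\R^2$, possibly a single point, consider the box
\[
I[r]=(I\times\{0\})+\Big(-\frac r{2n},\frac r{2n}\Big)^n.
\]
It is contained in $\Omega$ whenever $d_D\ge r$ on $I$. Let $B_m=([a_m,b_m]\times\{0\})[h_m]$, and let $E_m$ be the part of $B_m$ where $a_m<x<a_m+\theta L_m/2$. Note that $|E_m|\sim|B_m|\sim V_m$.

\subsection{A growth estimate}

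\begin{lem}\label{growth}
Every $f\in W^{k,p}(\Omega)$ satisfies $|f_{E_m}|\ls K^m\|f\|_{W^{k,p}(\Omega)}$.
\end{lem}

\begin{proof}
We may assume that $f$ is smooth in $\Omega$ and has norm at most $1$.

\medskip\noindent\textbf{Step 1: Estimates on boxes.}
Let $B=I[r]\subset\Omega$ have length $a\ls1$ in the direction of the nondegenerate segment $I$. Let $\bar f_B$ be the function of one variable obtained by averaging $f$ over the cross-sections orthogonal to $I$. The one-dimensional Sobolev inequality and H\"older's inequality show that
\begin{equation}\label{section}
\text{the mean of $|\nabla^jf|$ over any cross-section is }\ls|B|^{-1/p}\qquad(0\le j<k).
\end{equation}
By Taylor's formula there is a polynomial $P$ of degree less than $k$ with
\begin{equation}\label{taylor}
\sup|\bar f_B-P|\le a^{k-1}\int|\bar f_B^{(k)}|\ls a^k|B|^{-1/p}.
\end{equation}
Let $E$ be the part of $B$ between two cross-sections, and suppose that $|E|\gs|B|$. Equivalence of norms on polynomials turns \eqref{taylor} into
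\begin{equation}\label{spread}
\sup|\bar f_B-c|\ls\fint_E|f-c|+a^k|B|^{-1/p}\qquad\text{for every }c\in\R.
\end{equation}

Next let $S\subset\Omega$ be a cube of side $a$. Let $P$ be the polynomial of degree less than $k$ whose derivatives of order less than $k$ have the same means over $S$ as those of $f$. The Poincar\'e inequality gives $\|f-P\|_{L^p(S)}\ls a^k$. Estimating $P-f_S$ by equivalence of norms, we obtain
\begin{equation}\label{cube}
\fint_E|f-f_S|\ls\sum_{j=1}^{k-1}a^j\fint_S|\nabla^jf|+a^k|E|^{-1/p}
\end{equation}
for every $E\subset S$ of positive measure.

We apply these estimates to $B_m$ and to the vertical boxes
\[
B_{m,i}=(\{c_{m,i}\}\times[3h_m,2h_m+r_m])[h_m]
\]
over the rooms. All of them lie in $\Omega$ and have length $\sim L_m$ and volume $\sim V_m$. By a \emph{cube of level $m$} we mean a cube $S=\{Y\}[h_m]$, where $Y$ lies on the segment defining one of these boxes $B$. By \eqref{section}, \eqref{cube} and \eqref{mu},
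\begin{equation}\label{good}
\fint_E|f-f_S|\ls\mu^m\qquad\text{whenever $E\subset S$ and $|E|\gs v_m$.}
\end{equation}
Since $k\ge2$, \eqref{section} also gives $|\bar f_B'|\ls V_m^{-1/p}$. Hence
\begin{equation}\label{center}
\bar f_B(Y)=f_S+O(\mu^m).
\end{equation}

\medskip\noindent\textbf{Step 2: Necks and joints transmit values.}
Let $S,S'$ be either the cubes of level $m$ centered at $(c_{m,i},0)$ and $(c_{m,i},3h_m)$, or the cubes of levels $m$ and $m+1$ centered at $(b_m,0)$ and $(a_{m+1},0)$. Let $I$ be the segment between the centers.

The box $B=I[w_m]$ lies in $\Omega$ and has length $\sim h_m$ and volume $\sim v_m$. The sets $B\cap S$ and $B\cap S'$ are parts of $B$ between cross-sections, and they have volume $\sim v_m$. By \eqref{good}, \eqref{spread} and \eqref{mu}, we have $\sup|\bar f_B-f_S|\ls\mu^m$. Averaging over $B\cap S'$ and using \eqref{good} for $S'$ gives
\begin{equation}\label{transmit}
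|f_S-f_{S'}|\ls\mu^m.
\end{equation}

\medskip\noindent\textbf{Step 3: Values in the rooms are small.}
Let $Z$ be the center of $H_{m,i}$, let $S=\{Z\}[r_m]\subset\Omega$, and put $E=B_{m,i}\cap S$. Then $|E|\sim V_m$. By H\"older's inequality, the means of $|\nabla^jf|$ over $S$ are $O(L_m^{-n/p})$ for $0\le j<k$. So \eqref{cube} and \eqref{mu} give $\fint_E|f|\ls\mu^m$. Applying \eqref{spread} with $c=0$, we conclude that
\begin{equation}\label{room}
\sup|\bar f_{B_{m,i}}|\ls\mu^m.
\end{equation}

\medskip\noindent\textbf{Step 4: The lever.}
Write $\bar f_m=\bar f_{B_m}$. From \eqref{center}, \eqref{transmit} and \eqref{room} we get
\[
\bar f_m(c_{m,i})=O(\mu^m)\quad(1\le i\le k-1),\qquad\bar f_{m+1}(a_{m+1})=\bar f_m(b_m)+O(\mu^m).
\]
By \eqref{taylor} and \eqref{mu}, $\bar f_m$ is within $O(\mu^m)$ of a polynomial of degree less than $k$. Lagrange interpolation at the $k$ points $a_m,c_{m,1},\dots,c_{m,k-1}$ therefore yields
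\begin{equation}\label{lever}
\bar f_m(a_m+tL_m)=\bar f_m(a_m)T(t)+O(\mu^m),\qquad0\le t\le1.
\end{equation}
Taking $t=1$, we obtain
\[
|\bar f_{m+1}(a_{m+1})|\le K|\bar f_m(a_m)|+C\mu^m.
\]
The initial value is bounded by \eqref{section}, and $\sum_m(\mu/K)^m<\infty$. Hence $|\bar f_m(a_m)|\ls K^m$, and the lemma follows from \eqref{lever}.
\end{proof}

\subsection{A function of maximal growth}

\begin{lem}\label{function}
There is $u\in W^{k,p}(\Omega)$ with $|u_{E_m}|\gs K^m$ for all $m>m_0$.
\end{lem}

\begin{proof}
Let $P_m(x)=\kappa^mT((x-a_m)/L_m)$. Then
\begin{equation}\label{match}
P_m(c_{m,i})=0,\qquad P_m(b_m)=P_{m+1}(a_{m+1}).
\end{equation}
Take $\chi\in C^\infty(\R)$ equal to $1$ near $(-\infty,1]$ and to $0$ near $[2,\infty)$. Define a smooth function on $G$ by
\[
u(x,y)=\begin{cases}
P_m(x)&\text{in }R_m,\\
P_{m+1}(x)+\chi\big((x-b_m)/h_m\big)\big(P_m(x)-P_{m+1}(x)\big)&\text{in }J_m,\\
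\chi(y/h_m)P_m(x)&\text{in }N_{m,i},\\
0&\text{in }H_{m,i}.
\end{cases}
\]
Multiply it by a smooth function of $x$ that vanishes for $x\le0$ and equals $1$ for $x\ge r_{m_0}$. Extend the product by zero to $D$, and regard it as a function on $\Omega$ that does not depend on $\xi$. Since $T\ge T(\theta/2)>0$ on $[0,\theta/2]$, we have $|u_{E_m}|\ge T(\theta/2)K^m$ for $m>m_0$.

It remains to estimate the norm. Let $m>m_0$. As $P_m$ has degree $k-1$, all derivatives of $u$ of order at most $k$ are $O(K^mL_m^{1-k})$ in $R_m$. The part of $\Omega$ over $R_m$ has volume $O(V_m)$.

Put $g=P_m-P_{m+1}$ in $J_m$ and $g=P_m$ in $N_{m,i}$. By \eqref{match} and the inequality $h_m\le L_m$,
\[
|g^{(j)}|\ls K^mL_m^{-1}h_m^{1-j}\qquad(0\le j\le k)
\]
in these sets. By the Leibniz rule, all derivatives of $u$ of order at most $k$ are $O(K^mL_m^{-1}h_m^{1-k})$ there. The parts of $\Omega$ over $J_m$ and $N_{m,i}$ have volume $O(v_m)$. Therefore
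\[
\|u\|_{W^{k,p}(\Omega)}\ls1+\sum_m\big(2^{k-1}K\alpha\big)^m+\sum_m\big(2\eta^{1-k}K\beta\big)^m.
\]
By \eqref{window}, the first ratio is less than $1$ and the second is less than $4\eta<1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
The geometric properties of $\Omega$ follow from Lemma~\ref{qc}. By Lemma~\ref{growth},
\[
\mathcal N(f)=\limsup_{m\to\infty}K^{-m}|f_{E_m}|
\]
is a continuous seminorm on $W^{k,p}(\Omega)$. By Lemma~\ref{function} it is not identically zero, so its kernel is a proper closed subspace.

If $f\in W^{k,p}(\Omega)\cap L^q(\Omega)$, then H\"older's inequality gives
\[
K^{-m}|f_{E_m}|\ls(K^q\alpha^p)^{-m/q}\|f\|_{L^q(\Omega)}.
\]
By \eqref{window} and \eqref{K} we have $K^q\alpha^p>K^{q-p}2^{-kp}>1$, so $\mathcal N(f)=0$. Hence $W^{k,p}(\Omega)\cap L^q(\Omega)$ is not dense in $W^{k,p}(\Omega)$.
\end{proof}

\end{document}
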